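\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\one}{\mathbf{1}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\begin{frontmatter}

\title{Exact vacuum stability conditions for 341 models\\ with three and four scalar quadruplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We derive necessary and sufficient conditions for the tree-level stability of the 341 scalar potential with four quadruplets, including the determinant coupling specific to $SU(4)$. Earlier exact conditions for this type of potential stop at three multiplets. For generic couplings, once the three-field conditions hold, at most 34 candidate configurations remain. Twenty are given by closed formulas, at most six by the roots of a sextic, and at most eight by four quadratic equations. All other couplings are covered by a limit. For the compact 341 model we also decide boundedness from below when the quartic terms have flat directions.
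\end{abstract}

\begin{keyword}
Beyond the Standard Model \sep 341 models \sep vacuum stability \sep copositivity
\end{keyword}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Neutrino masses, dark matter and the number of fermion families find no explanation in the Standard Model. One response is to enlarge its gauge group to $SU(3)_C\otimes SU(4)_L\otimes U(1)_X$ \cite{Foot,Pisano}. The resulting 341 models commonly contain four scalar quadruplets \cite{Long}, while the compact version uses only three \cite{Dias}.

The couplings of these scalars must keep the potential bounded from below. Djouala and Mebarki \cite{DM} (see also \cite{DMA}) studied this constraint in the compact model with copositivity \cite{Kannike} and orbit variables. The five inequalities displayed in \cite{DM} are necessary for a positive quartic potential, but they are not sufficient. Exact conditions for three multiplets were found by Faro and Ivanov for doublets \cite{FI} and by Costantini, Ghezzi and Pruna for triplets \cite{CGP}, and the latter carry over to three quadruplets. Related 331 potentials are treated in \cite{SV,KKK}, and the $\mathbb Z_2\times\mathbb Z_2$ three-doublet model was recently solved in \cite{AA}. For four multiplets we know only of general-purpose algorithms \cite{IKM}.

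Here we solve the four-quadruplet problem, with all seventeen quartic couplings. The main new point is that Jacobi's identities for complementary minors make the stationarity equations linear, in spite of the determinant term. The result also gives the exact conditions for four triplets and for four doublets with rephasing symmetry.

Section~\ref{sec:341} introduces the potentials. Section~\ref{sec:res} derives the stability conditions, which are collected in Theorem~\ref{thm}. Section~\ref{sec:con} contains our conclusions.

\section{The compact 341 model and its four-quadruplet extension}
\label{sec:341}

For quadruplets $\phi_1,\dots,\phi_n$ we write
\[
G_{ij}=\phi_i^\dagger\phi_j,\qquad r_i=G_{ii}.
\]
With $n=4$, the most general renormalizable potential invariant under $SU(4)_L$ and under all rephasings $\phi_i\to e^{i\theta_i}\phi_i$ with $\sum\theta_i=0$ is
\begin{equation}\label{pot}
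V=\sum_i\mu_i^2r_i+V_4,\qquad
V_4=r^TAr+\sum_{i<j}\zeta_{ij}|G_{ij}|^2+\big[f\det(\phi_1\,\phi_2\,\phi_3\,\phi_4)+{\rm h.c.}\big].
\end{equation}
The matrices $A$ and $Z=(\zeta_{ij})$ are real and symmetric, and $\zeta_{ii}=0$.

The compact model is the case $\phi_4=0$. In the notation of \cite{DM}, $(\phi_1,\phi_2,\phi_3)=(\eta,\rho,\chi)$ and
\begin{equation}
A=\begin{pmatrix}\lambda_1&\lambda_4/2&\lambda_5/2\\ \lambda_4/2&\lambda_2&\lambda_6/2\\ \lambda_5/2&\lambda_6/2&\lambda_3\end{pmatrix},
\qquad(\zeta_{12},\zeta_{13},\zeta_{23})=(\lambda_7,\lambda_8,\lambda_9).
\end{equation}
The inequalities of \cite{DM} involve only $\lambda_1,\dots,\lambda_4$ and $\lambda_7$. They hold for $\lambda_{1,2,3}=1$, $\lambda_5=-3$ and all other couplings zero, although $V_4=-r_1^2$ when $\rho=0$ and $r_1=r_3$.

The orbit space is described by the Gram matrix $G$, which can be any positive semidefinite Hermitian matrix. We may take $f\ge0$. Minimizing over the phase of the determinant gives
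\begin{equation}\label{VG}
V_4(G)=r^TAr+\sum_{i<j}\zeta_{ij}|G_{ij}|^2-2f\sqrt{\det G}.
\end{equation}
We call $V_4$ \emph{strictly positive} if $V_4(G)>0$ for all $G\ne0$. Then $V$ is bounded from below for all mass terms. If $V_4$ takes a negative value, $V$ is unbounded for all mass terms.

\section{The vacuum stability}
\label{sec:res}

Different letters among $i,j,k,l$ denote different indices, and $\one=(1,\dots,1)^T$.

\paragraph{Quadratic forms}
A real symmetric matrix $Q$ is copositive if $x^TQx\ge0$ for all $x\ge0$, and strictly copositive if equality forces $x=0$. For $3\times3$ matrices, strict copositivity is equivalent to \cite{Kannike}
\begin{equation}\label{cop}
\begin{gathered}
Q_{ii}>0,\qquad \bar Q_{ij}\equiv Q_{ij}+\sqrt{Q_{ii}Q_{jj}}>0,\\
\sqrt{Q_{11}Q_{22}Q_{33}}+Q_{12}\sqrt{Q_{33}}+Q_{13}\sqrt{Q_{22}}+Q_{23}\sqrt{Q_{11}}+\sqrt{2\bar Q_{12}\bar Q_{13}\bar Q_{23}}>0 .
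\end{gathered}
\end{equation}
Copositivity is equivalent to the same inequalities with $\ge$.

We shall repeatedly meet the linear system
\begin{equation}\label{lin}
Qr=v\one,\qquad \one^Tr=1,
\end{equation}
which implies $r^TQr=v$. Up to sign, its determinant is $b[Q]=\one^T\adj(Q)\one$. If $b[Q]\ne0$, its only solution is
\begin{equation}\label{sol}
r[Q]=\frac{\adj(Q)\one}{b[Q]},\qquad v[Q]=\frac{\det Q}{b[Q]}.
\end{equation}
If $b[Q]=0$, there is a $u\ne0$ with $\one^Tu=0$ and $Qu\propto\one$. The form $r^TQr$ is then constant on the line $r+\tau u$ through any solution $r$.

Given a partition $P$ of the indices, take the fields parallel within each block and orthogonal between blocks. The first two terms of \eqref{VG} become $r^TA_Pr$, where $(A_P)_{ij}=A_{ij}+\zeta_{ij}/2$ if $i,j$ lie in one block, and all other entries are those of $A$.

\paragraph{Fields in a plane}
If $\operatorname{rank}G\le2$, we may take $\phi_i\in\mathbb C^2$ and use the Bloch vectors $s_i=\phi_i^\dagger\vec\sigma\phi_i$. These are arbitrary vectors of $\mathbb R^3$ with $|s_i|=r_i$, and $|G_{ij}|^2=(r_ir_j+s_i\cdot s_j)/2$. Hence
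\begin{equation}\label{spin}
V_4=r^T\big(A+\tfrac14Z\big)r+\tfrac12\sum_{i<j}\zeta_{ij}\,s_i\cdot s_j .
\end{equation}
This is a classical Heisenberg energy, which we treat with Lagrange multipliers as in \cite{Schmidt}. At a minimum with fixed $r_i>0$ there are real $d_i$ such that
\begin{equation}\label{K}
Ks=0,\qquad K=Z+\diag(d),
\end{equation}
where $K$ acts on the field index. Whenever \eqref{K} holds,
\begin{equation}\label{Lam}
V_4=r^T\Lambda r,\qquad \Lambda=A+\tfrac14\big(Z-\diag(d)\big).
\end{equation}
Collinear $s_i$ give the partitions with at most two blocks. Otherwise $\operatorname{rank}K\le n-2$.

\paragraph{Three quadruplets}
We first rederive the angular minimum of \cite{FI,CGP}. Fix $r$. If some $r_i=0$, only one angle is left and a partition gives the minimum. Let $r>0$. At a minimum of rank three, $\zeta_{ij}G_{ij}=0$, so $V_4=r^TAr$. At a non-collinear minimum of rank two, $\operatorname{rank}K\le1$. If some $\zeta_{ij}=0$, a whole row of $K$ vanishes, and again only one angle matters.

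Otherwise $d_i=\zeta_{ij}\zeta_{ik}/\zeta_{jk}$, and \eqref{K} reads $s_1/\zeta_{23}+s_2/\zeta_{13}+s_3/\zeta_{12}=0$. Such vectors exist exactly when the triangle inequalities hold, that is, when $r_i=|\zeta_{jk}|(x_j+x_k)$ with $x\ge0$. Then \eqref{Lam} gives
\begin{equation}\label{Ahat}
V_4=r^TAr+\sum_{i<j}\zeta_{ij}r_ir_j-\frac{\zeta_{12}\zeta_{13}\zeta_{23}}4\Big(\frac{r_1}{\zeta_{23}}+\frac{r_2}{\zeta_{13}}+\frac{r_3}{\zeta_{12}}\Big)^2\equiv x^T\hat Ax .
\end{equation}
So the angular minimum is always given by one of the five forms $A_P$ or by $\hat A$, and every value of these forms on the orthant is a value of $V_4$. Therefore
\begin{equation}\label{three}
V_4\text{ is strictly positive}\iff\text{the five }A_P\text{ and }\hat A\text{ satisfy \eqref{cop}},
\end{equation}
where $\hat A$ is omitted if $\zeta_{12}\zeta_{13}\zeta_{23}=0$.

Flat directions can be decided as well. By Eaves' theorem \cite{Eaves}, $x^TQx+c^Tx$ is bounded below on $x\ge0$ if and only if $Q$ is copositive and $c^Tx\ge0$ whenever $x\ge0$ and $x^TQx=0$. The mass terms are linear in $r$, and hence in $x$. Thus \emph{the full potential of the compact model is bounded from below if and only if the matrices in \eqref{three} are copositive and $\sum\mu_i^2r_i\ge0$ at every non-negative zero of their quadratic forms.}

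\paragraph{Four quadruplets}
From now on $n=4$. Define $p_{ij}=p_{kl}=\zeta_{ij}\zeta_{kl}-f^2$ and two $4\times4$ matrices,
\begin{equation}\label{CH}
C_{ii}=f^2,\quad C_{li}=\zeta_{ij}\zeta_{ik},\qquad\quad H_{ii}=\zeta_{ij}\zeta_{ik}\zeta_{il},\quad H_{ij}=f^2\zeta_{ij}.
\end{equation}
We call the couplings \emph{regular} if all six $\zeta_{ij}$ are nonzero, $p_{12},p_{13},p_{14}$ are nonzero and distinct, and $\det C\ne0$. This does not restrict $A$. We assume regularity for now and remove it after Theorem~\ref{thm}.

Let $G$ minimize $V_4$ on $\tr G=1$, with value $v$ and with all $r_i>0$. We classify such minima by their rank.

\paragraph{Rank at most two}
Suppose that the $s_i$ are not collinear, so that $\operatorname{rank}K\le2$. In this paragraph $\{j,k,l\}=\{2,3,4\}$. Put
\[
t=d_1,\qquad e_j=t\zeta_{kl}-\zeta_{1k}\zeta_{1l},\qquad \delta_j=(p_{1j}-p_{1k})(p_{1j}-p_{1l})\ne0 .
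\]
The minor of $K$ with rows $1,j$ and columns $k,l$ is $p_{1k}-p_{1l}\ne0$, so the rank is exactly two. The vanishing of the minor with rows $1,j,k$ and columns $1,j,l$ reads $e_j(d_j\zeta_{kl}-\zeta_{jk}\zeta_{jl})=\delta_j$. Hence $e_j\ne0$ and
\begin{equation}\label{dt}
d_1(t)=t,\qquad d_j(t)=\frac1{\zeta_{kl}}\Big(\zeta_{jk}\zeta_{jl}+\frac{\delta_j}{e_j}\Big).
\end{equation}
Let $K(t)$ and $\Lambda(t)$ be the corresponding matrices \eqref{K} and \eqref{Lam}.

Conversely, $K(t)$ has rank two whenever $e_2e_3e_4\neq0$. Indeed, for $t\ne0$ the Schur complement of $K_{11}$ has off-diagonal entries $e_2e_3e_4/(te_je_k)$, so a suitable diagonal makes it of rank one. That diagonal must correspond to \eqref{dt}. The same argument shows that the row space of $K(t)$ contains $(0,1/e_2,1/e_3,1/e_4)$. Both facts extend to $t=0$ by continuity.

Since the rank is constant, each kernel vector extends to a smooth family with $K(t)u(t)=0$. Differentiation gives $u^TK'(t)u=0$. Applying this to the Cartesian components of $s$, we find
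\begin{equation}\label{quad}
r_1^2=\sum_{j=2}^4\frac{\delta_j}{e_j^2}\,r_j^2 .
\end{equation}
Moreover $\sum_{j=2}^4s_j/e_j=0$, so that
\begin{equation}\label{tri}
\frac{r_j}{|e_j|}\le\frac{r_k}{|e_k|}+\frac{r_l}{|e_l|},\qquad j=2,3,4 .
\end{equation}
Finally, varying the lengths in \eqref{spin} at fixed directions and using \eqref{K} gives
\begin{equation}\label{rad}
\Lambda(t)\,r=v\one,\qquad\one^Tr=1 .
\end{equation}

Every solution $(t,r,v)$ of \eqref{quad}--\eqref{rad} with $r>0$ is realized by fields with $V_4=v$. By \eqref{tri}, there are $s_2,s_3,s_4$ of the required lengths with $\sum s_j/e_j=0$. Define $s_1$ by the second row of \eqref{K}. These two relations span the row space of $K(t)$, so \eqref{K} holds. Then \eqref{quad} holds with $|s_1|$ in place of $r_1$, whence $|s_1|=r_1$, and \eqref{Lam} gives $V_4=v$.

\paragraph{Rank at least three}
Define a Hermitian matrix $M$ by
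\begin{equation}\label{M}
M_{ij}=\zeta_{ij}G_{ij},\qquad M_{ii}=m_i=2(Ar)_i-2v .
\end{equation}
The function $V_4-v(\tr G)^2$ is non-negative and vanishes at $G$. Its variation there is $\tr(M\,\delta G)-2f\,\delta\sqrt{\det G}$. If $G$ has rank four, it follows that $M=f\sqrt{\det G}\,G^{-1}$.

If $G$ has rank three and null vector $u$, then $f=0$, since otherwise $G+\epsilon uu^\dagger$ would lower the function at order $\sqrt\epsilon$. The semidefinite matrices of rank three form a smooth hypersurface with normal $uu^\dagger$, so $M\propto uu^\dagger$.

In both cases $MG=\kappa I$ with $\kappa=f\sqrt{\det G}$, and
\begin{align}
&(m_i+\zeta_{ij}r_j)G_{ij}+\zeta_{ik}G_{ik}G_{kj}+\zeta_{il}G_{il}G_{lj}=0,\label{J0}\\
&p_{ik}\,G_{ik}G_{jl}=p_{il}\,G_{il}G_{jk},\label{J1}\\
&\zeta_{jk}m_iG_{jk}-\zeta_{ij}\zeta_{ik}G_{ji}G_{ik}=-f^2\,(r_lG_{jk}-G_{jl}G_{lk}).\label{J2}
\end{align}
Equation \eqref{J0} is $(MG)_{ij}=0$. In rank four, \eqref{J1} and \eqref{J2} follow from Jacobi's identity \cite{HJ},
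\[
\det\big(G^{-1}\big)[I,J]=(-1)^{\sum I+\sum J}\,\frac{\det G[J^c,I^c]}{\det G},
\]
for rows $i,j$ and columns $k,l$ or $i,k$ respectively. In rank three they state that the same $2\times2$ minors of $M$ vanish.

Join $i$ and $j$ by an edge when $G_{ij}\ne0$. By \eqref{J1}, the products $G_{12}G_{34}$, $G_{13}G_{24}$, $G_{14}G_{23}$ are all zero or all nonzero. So the edges form the complete graph, a triangle or a star, or there are none. A star with two leaves $i,j$ contradicts \eqref{J0}. Hence either $G$ is diagonal, or its edges are exactly the pairs inside a set $S$ with $|S|\ge2$. There are eleven such sets. For each we now show that, up to rephasing, $G$ is an explicit real matrix $G_S(r)$ with diagonal $r$, and that $m=-\nabla E_S(r)$ for a quadratic form $E_S$.

\medskip\noindent
\emph{Case $S=\{i,j\}$.} Equations \eqref{J0} and \eqref{J2} give $m_i=-\zeta_{ij}r_j$ and $m_k=-f^2r_l/\zeta_{ij}$, and likewise for $m_j$ and $m_l$. Equating $(MG)_{ii}$ and $(MG)_{kk}$, we obtain
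\begin{equation}\label{S2}
G_{ij}=\sqrt{r_ir_j-\frac{f^2r_kr_l}{\zeta_{ij}^2}},\qquad
E_S=\zeta_{ij}r_ir_j+\frac{f^2r_kr_l}{\zeta_{ij}} .
\end{equation}

\noindent
\emph{Case $S=\{i,j,k\}$.} Let $T_i=G_{ji}G_{ik}/G_{jk}$, and define $T_j,T_k$ cyclically. Equation \eqref{J0} gives $m_j+\zeta_{jk}r_k+\zeta_{ij}T_i=0$, so the $T$'s are real. It also gives the same equation with $i$ and $k$ exchanged. Therefore, with one number $y$ common to the three indices,
\[
T_i=r_i-\zeta_{jk}y,\qquad m_j=-\zeta_{ij}r_i-\zeta_{jk}r_k+\zeta_{ij}\zeta_{jk}y .
\]
Equation \eqref{J2} now fixes
\[
y=\frac12\Big(\frac{r_i}{\zeta_{jk}}+\frac{r_j}{\zeta_{ik}}+\frac{r_k}{\zeta_{ij}}-\frac{f^2r_l}{\zeta_{ij}\zeta_{ik}\zeta_{jk}}\Big).
\]
We have $|G_{ij}|^2=T_iT_j$ and $G_{ij}G_{jk}G_{ki}=T_iT_jT_k$. Substitution gives $(MG)_{jj}=-f^2r_ly$, and so $m_l=-f^2y$. Thus, for each pair in $S$,
\begin{equation}\label{S3}
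G_{ij}=\operatorname{sgn}(T_i)\sqrt{T_iT_j},\qquad
E_S=\zeta_{ij}r_ir_j+\zeta_{ik}r_ir_k+\zeta_{jk}r_jr_k-\zeta_{ij}\zeta_{ik}\zeta_{jk}\,y^2 .
\end{equation}

\noindent
\emph{Case $S=\{1,2,3,4\}$.} By \eqref{J1}, the ratio $G_{ji}G_{ik}/(p_{jk}G_{jk})$ is unchanged when $k$ is replaced by $l$. Complex conjugation exchanges $j$ and $k$, so the ratio is also unchanged when $j$ is replaced by $l$. It therefore depends only on $i$ and is real:
\begin{equation}\label{w}
\frac{G_{ji}G_{ik}}{G_{jk}}=-p_{jk}\,w_i .
\end{equation}
Equations \eqref{J0} and \eqref{J2} become linear,
\begin{align*}
m_i+\zeta_{il}r_l&=p_{il}\,(\zeta_{ij}w_j+\zeta_{ik}w_k),\\
\zeta_{jk}m_i+f^2r_l&=-p_{il}\,(\zeta_{ij}\zeta_{ik}w_i+f^2w_l).
\end{align*}
As a system for $(m_i,r_l)$ they have determinant $-p_{il}\neq0$. The solution is $r=Cw$ and $m=-Hw$, with the matrices \eqref{CH}. Since
\[
(C^TH)_{ij}=\zeta_{ij}\,(f^2+\zeta_{ik}\zeta_{jl})(f^2+\zeta_{il}\zeta_{jk})
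\]
is symmetric, so is $HC^{-1}$. We rephase the fields to make $G_{1j}>0$. Then \eqref{w} gives, with $w=C^{-1}r$ and $\{j,k,l\}=\{2,3,4\}$,
\begin{equation}\label{S4}
G_{1j}=\sqrt{p_{1k}p_{1l}w_1w_j},\qquad G_{jk}=-\frac{G_{1j}G_{1k}}{p_{jk}w_1},\qquad E_S=\tfrac12\,r^THC^{-1}r .
\end{equation}

\medskip
Define the symmetric matrix $Q_S$ by $r^TQ_Sr=r^TAr+E_S(r)$. In all three cases, \eqref{M} and $m=-\nabla E_S$ show that \emph{the minimum solves \eqref{lin} with $Q=Q_S$}. It also lies in
\[
\Omega_S=\{r>0:\ \text{the radicands in $G_S(r)$ are positive and }G_S(r)\succeq0\}.
\]

We also need a converse. Take any $r>0$ with positive radicands, put $G=G_S(r)$, and let $M$ have off-diagonal entries $\zeta_{ij}G_{ij}$ and diagonal $m=-\nabla E_S$. We claim that for some real $\kappa$,
\begin{equation}\label{conv}
MG=\kappa I,\qquad\kappa^2=f^2\det G,\qquad\text{and}\quad\det G=0\ \text{ if }f=0 .
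\end{equation}
For $|S|=2$, substitution gives $\kappa=-f^2r_kr_l/\zeta_{ij}$ and $\det G=(fr_kr_l/\zeta_{ij})^2$. For $|S|=3$, it gives $\kappa=-f^2r_ly$ and $\det G=(fr_ly)^2$.

For $|S|=4$, the matrix \eqref{S4} satisfies all the relations \eqref{w}, and hence \eqref{J0} and \eqref{J1}. So $MG$ is diagonal. As $GMG$ is symmetric and no $G_{ij}$ vanishes, $MG=\kappa I$. If $\kappa=0$, then $\det G=0$ because $M\ne0$. If $\kappa\ne0$, then $M=\kappa G^{-1}$, and Jacobi's identity gives \eqref{J1} with $f^2$ replaced by $\kappa^2/\det G$. Subtracting the two versions,
\[
\Big(\frac{\kappa^2}{\det G}-f^2\Big)(G_{ik}G_{jl}-G_{il}G_{jk})=0 .
\]
The second factor is nonzero by \eqref{J1}, since $p_{ik}\ne p_{il}$. This proves \eqref{conv}. In particular $\det G_S(r)\ge0$.

The trace of $MG=\kappa I$ reads $\sum_{i<j}\zeta_{ij}|G_{ij}|^2=E_S+2\kappa$. Consequently, on $\Omega_S$,
\begin{equation}\label{upper}
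V_4\big(G_S(r)\big)=r^TQ_Sr+2\kappa-2|\kappa|\le r^TQ_Sr .
\end{equation}

\paragraph{Orthogonal fields}
For diagonal $G$ we have $V_4=r^TAr-2f\sqrt{r_1r_2r_3r_4}$. Suppose that $A$ is strictly copositive. On the compact set $\{x\ge0,\ x^TAx=4\}$, the product $x_1x_2x_3x_4$ is largest at a positive point. There the Lagrange conditions are the matrix scaling equations \cite{MO}
\begin{equation}\label{scal}
x_i\,(Ax)_i=1,\qquad i=1,\dots,4 .
\end{equation}
So $V_4>0$ on all nonzero diagonal $G$ exactly when $f^2x_1x_2x_3x_4<4$ at every positive solution of \eqref{scal}.

\paragraph{The stability conditions}
We collect twenty pairs $(Q,\Omega)$. Eleven are the pairs $(Q_S,\Omega_S)$. In the other nine, $\Omega=\{r>0\}$, and $Q$ is either $A$ or one of the eight $A_P$ with at most two blocks.

\begin{theorem}\label{thm}
For regular couplings, the quartic potential in \eqref{pot} is strictly positive if and only if the following four conditions hold.
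\begin{itemize}
\item[(a)] Each of the four triples of quadruplets satisfies \eqref{three}.
\item[(b)] For each of the twenty pairs with $b[Q]\ne0$ and $r[Q]\in\Omega$, one has $v[Q]>0$.
\item[(c)] Every solution of \eqref{quad}--\eqref{rad} with $r>0$ has $v>0$.
\item[(d)] Every positive solution of \eqref{scal} has $f^2x_1x_2x_3x_4<4$.
\end{itemize}
\end{theorem}

\noindent\emph{Proof.} If one of the conditions fails, the constructions above give nonzero fields with $V_4\le0$. For the pairs $(Q_S,\Omega_S)$ this is \eqref{upper}.

Conversely, assume (a)--(d), and suppose that the minimum $v$ of $V_4$ on $\tr G=1$ is not positive. By (a), every minimizer has $r>0$.

Also by (a), the nine forms with $\Omega=\{r>0\}$ are positive on the boundary of the simplex $\{r\ge0,\ \one^Tr=1\}$. A non-positive minimum of one of them would be interior and would solve \eqref{lin}. If $b[Q]\neq0$, this contradicts (b). If $b[Q]=0$, the line $r+\tau u$ carries the same value to the boundary, which is impossible. So these nine matrices are strictly copositive. Together with (c) and (d), this shows that every minimizer has rank at least three and is not diagonal.

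Choose a minimizer with the fewest nonzero off-diagonal entries. Up to rephasing it is $G_S(r)$, where $r\in\Omega_S$ solves \eqref{lin} for $Q_S$. By (b), $b[Q_S]=0$. Now follow the line $r+\tau u$, $\tau\ge0$, on which the form $Q_S$ equals $v$. While the line stays in $\Omega_S$, the matrix $G_S(r+\tau u)$ is a minimizer by \eqref{upper}. It therefore has a positive diagonal and at least three positive eigenvalues. Since $\det G_S\ge0$ wherever the radicands are positive, the matrix stays semidefinite for nearby $\tau$. Hence the set of $\tau$ with $r+\tau u\in\Omega_S$ is open. It is bounded, because $u$ has a negative component.

Let $\tau_0$ be the first exit from this set, and let $G'$ be a limit point of $G_S(r+\tau u)$ as $\tau\uparrow\tau_0$. It is a minimizer, so it is semidefinite with positive diagonal. As $r+\tau_0u\notin\Omega_S$, a radicand must vanish at $\tau_0$. Then $G'$ has fewer nonzero off-diagonal entries than $G_S(r)$, a contradiction. \hfill$\square$

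\paragraph{Solving conditions (c) and (d)}
The determinant of $\Lambda$ and $b[\Lambda]$ are affine in each $d_i$. Therefore
\[
\alpha(t)=e_2e_3e_4\det\Lambda(t),\qquad\beta(t)=e_2e_3e_4\,b[\Lambda(t)]
\]
are polynomials of degree at most four, and $\alpha-v\beta=e_2e_3e_4\det(\Lambda-v\one\one^T)$. At a solution of \eqref{quad} and \eqref{rad}, the matrix $\Lambda-v\one\one^T$ annihilates $r$, so its adjugate is a multiple of $rr^T$. The $t$-derivative of its determinant is then a multiple of $r^T\Lambda'r$, which vanishes by \eqref{quad}. Hence $\alpha=v\beta$ and $\alpha'=v\beta'$, and $t$ is a root of
\begin{equation}\label{sextic}
W(t)=\alpha'\beta-\alpha\beta',\qquad\deg W\le6 .
\end{equation}

Suppose that the resultant of the quartics $\alpha$ and $\beta$ is nonzero. Then $W\not\equiv0$, and $\beta(t)\ne0$ at each solution. Conversely, $r=r[\Lambda(t)]$ obeys $r^T\Lambda'r=(\alpha/\beta)'$, so \eqref{quad} holds at the roots of $W$. Condition (c) thus becomes: \emph{$\alpha(t)/\beta(t)>0$ at each real root of $W$ for which $e_2e_3e_4\beta\ne0$ and $r[\Lambda(t)]$ is positive and obeys \eqref{tri}.}

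This resultant does not vanish identically in $A$. To see this, choose $A$ so that $\Lambda(t)$ is diagonal and its four entries vanish at four distinct values of $t$ with $e_2e_3e_4\neq0$. These values are the roots of $\alpha$, and $\beta$ is nonzero at each of them.

If no principal minor of $A$ vanishes, \eqref{scal} has no solutions at infinity. By B\'ezout's theorem it then has at most sixteen solutions. They come in pairs $\pm x$, so at most eight are positive. Generically, (b)--(d) therefore involve at most $20+6+8=34$ candidates.

\paragraph{Exceptional couplings}
All the non-degeneracy assumptions above hold outside the zero set of one nonzero polynomial in $(A,\zeta,f)$. We reach that set by a perturbation, as was done for three doublets in \cite{AA}. Strictly positive quartics of the form \eqref{pot} with real $f$ form a non-empty open set. We can therefore choose one of them, $U$, at which the top-degree part of the polynomial is nonzero. Then $V_4\pm\epsilon U$ is non-degenerate for all small $\epsilon>0$. On the unit sphere of field space, $U$ lies between two positive constants. Hence, for \emph{arbitrary} couplings,
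\begin{align*}
V_4\text{ is strictly positive}&\iff V_4-\epsilon U\text{ satisfies (a)--(d) for all small }\epsilon>0,\\
V_4\ge0&\iff V_4+\epsilon U\text{ satisfies (a)--(d) for all small }\epsilon>0 .
\end{align*}
The conditions are semialgebraic in $\epsilon$, so their outcome is constant for small $\epsilon$.

\paragraph{Triplets and doublets}
Set $f=0$. Four $SU(3)$ triplets correspond to $\operatorname{rank}G\le3$. Since $\det G_S=0$ by \eqref{conv}, the proof applies unchanged once (d) and the pair with $Q=A$ are deleted. Four doublets correspond to $\operatorname{rank}G\le2$. In that case we also delete the eleven pairs $(Q_S,\Omega_S)$, and the three-block partition in \eqref{three}.

\paragraph{An example}
The configurations \eqref{S4} cannot be ignored. For $j,k\in\{2,3,4\}$ take
\[
A_{11}=\lambda,\quad A_{1j}=0,\quad A_{jj}=\tfrac58,\quad A_{jk}=-\tfrac14,\quad\zeta_{1j}=-1,\quad\zeta_{jk}=1,\quad f^2=\tfrac15 .
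\]
Let $g_1\ge g_2\ge g_3$ be the eigenvalues of the Gram matrix of $\phi_2,\phi_3,\phi_4$. Let $h$ be the norm of the part of $\phi_1$ orthogonal to these fields. The terms without $\phi_1$ equal $\frac12\sum g_a^2+\frac38\sum r_j^2-\frac14(\sum g_a)^2$, and
\[
\sum r_j^2\ge\tfrac13\Big(\sum g_a\Big)^2,\qquad \sum|G_{1j}|^2\le g_1(r_1-h^2),\qquad\det G=h^2g_1g_2g_3 .
\]
Minimizing over $h$, and over $g_2-g_3$ at fixed $g_2+g_3$, gives
\[
V_4\ge\big(\lambda-\tfrac32\big)r_1^2+\tfrac32\big(r_1-\tfrac13g_1\big)^2+\tfrac3{40}\big(g_2+g_3-\tfrac53g_1\big)^2 .
\]
At $\lambda=3/2$, the equality conditions show that $V_4$ has a single zero up to scale and rephasing:
\[
r=(6,16,16,16),\qquad G_{1j}=\sqrt{21},\qquad G_{jk}=1 .
\]
This matrix has rank four, and it is \eqref{S4} with $w=(\frac{35}2,\frac56,\frac56,\frac56)$.

For $\lambda$ slightly below $3/2$, the potential is therefore unbounded. By compactness, $V_4$ is still positive on every $G\neq0$ that is singular or has a zero entry. Both facts survive small changes of the couplings. So on an open set of regular couplings, the test with $S=\{1,2,3,4\}$ is the only one that detects the instability.

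\section{Conclusions}
\label{sec:con}

We have obtained necessary and sufficient conditions for the strict positivity, and for the non-negativity, of the quartic 341 potential with four quadruplets and a determinant coupling. For generic couplings they consist of the known three-field conditions and at most 34 further checks, and the exceptional couplings follow by a limit. The same conditions cover four triplets and four doublets with rephasing symmetry.

For the compact model, boundedness from below is decided for all couplings and all mass terms. For four quadruplets we have not analysed the effect of the mass terms along exactly flat quartic directions. All results hold at tree level.

\begin{thebibliography}{99}
\bibitem{Foot} R.~Foot, H.~N.~Long, T.~A.~Tran, Phys. Rev. D 50 (1994) R34, arXiv:hep-ph/9402243.
\bibitem{Pisano} F.~Pisano, V.~Pleitez, Phys. Rev. D 51 (1995) 3865, arXiv:hep-ph/9401272.
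\bibitem{Long} H.~N.~Long, L.~T.~Hue, D.~V.~Loi, Phys. Rev. D 94 (2016) 015007.
\bibitem{Dias} A.~G.~Dias et al., A compact 341 model at TeV scale, Annals Phys. 349 (2014) 232.
\bibitem{DM} M.~Djouala, N.~Mebarki, Vacuum stability of the scalar potential in the compact 341 model, arXiv:2206.05024.
\bibitem{DMA} M.~Djouala et al., Theoretical constraints on scalar parameters in the compact 341 model, arXiv:2002.08758.
\bibitem{Kannike} K.~Kannike, Vacuum stability conditions from copositivity criteria, Eur. Phys. J. C 72 (2012) 2093, arXiv:1205.3781.
\bibitem{FI} F.~S.~Faro, I.~P.~Ivanov, Boundedness from below in the $U(1)\times U(1)$ three-Higgs-doublet model, arXiv:1907.01963.
\bibitem{CGP} A.~Costantini, M.~Ghezzi, G.~M.~Pruna, Theoretical constraints on the Higgs potential of the general 331 model, arXiv:2001.08550.
\bibitem{SV} B.~L.~S\'anchez-Vega, G.~Gambini, C.~E.~Alvarez-Salazar, Vacuum stability conditions of the economical 3-3-1 model from copositivity, arXiv:1811.00585.
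\bibitem{KKK} K.~Kannike, N.~Koivunen, A.~Kubarski, Is our vacuum global in a 331 model with three triplets?, arXiv:2509.18250.
\bibitem{AA} F.~Abu-Ajamieh, I.~Abu-Ajamieh, Boundedness from below in the complex Weinberg three-Higgs-doublet model, arXiv:2612.04443; F.~Abu-Ajamieh, arXiv:2611.01997.
\bibitem{IKM} I.~P.~Ivanov, M.~K\"opke, M.~M\"uhlleitner, Algorithmic boundedness-from-below conditions for generic scalar potentials, Eur. Phys. J. C 78 (2018) 413.
\bibitem{Schmidt} H.-J.~Schmidt, Theory of ground states for classical Heisenberg spin systems I and III, arXiv:1701.02489, arXiv:1707.06512.
\bibitem{Eaves} B.~C.~Eaves, On quadratic programming, Management Sci. 17 (1971) 698.
\bibitem{HJ} R.~A.~Horn, C.~R.~Johnson, Matrix Analysis, 2nd ed., Cambridge University Press, 2013, Sec.~0.8.4.
\bibitem{MO} A.~W.~Marshall, I.~Olkin, Scaling of matrices to achieve specified row and column sums, Numer. Math. 12 (1968) 83.
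\end{thebibliography}

\end{document}
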